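\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\irr}[1]{\mathrm{Irr}(#1)}
\newcommand{\ip}[1]{\mathbf{I}_{\pi'}(#1)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}

\begin{document}

\title{Nilpotent Weights and Abelian Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Navarro and Sambale on nilpotent
weights in $\pi$-separable groups, and of its refinement by vertices. The
Dade--Puig theorem, and with it the theory of endo-permutation modules, is not
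needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set of primes $\pi$. An irreducible character $\chi$ of a finite group
$G$ has \textbf{$\pi$-defect zero} if $|G|/\chi(1)$ is a $\pi'$-number. By a
\textbf{nilpotent weight} of $G$ we mean a nilpotent $\pi$-subgroup $Q$
together with a character $\gamma\in\irr{\norm GQ/Q}$ of $\pi$-defect zero. For
$\pi=\{p\}$, these pairs $(Q,\gamma)$ are the ones counted in the Alperin
Weight Conjecture. Our purpose is to give a short proof of the main result of
\cite{NS}.

\begin{thmA}[Navarro--Sambale]
If $G$ is $\pi$-separable and has a solvable Hall $\pi$-subgroup, then $G$ has
as many conjugacy classes of nilpotent weights as conjugacy classes of
$\pi'$-elements.
\end{thmA}

Isaacs and Navarro \cite{IN} had settled the case of a nilpotent Hall
$\pi$-subgroup, using an elementary argument of Okuyama and Wajima \cite{OW}.
For the general case, Navarro and Sambale invoke the theorem of Dade and Puig
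that Glauberman correspondents give isomorphic character triples (see
\cite{T}). This rests on Dade's classification of endo-permutation modules. The
subsequent papers \cite{NS2} and \cite{CJ} depend on the same theorem.

\medskip

Our proof of Theorem~A needs only Clifford theory, the Schur--Zassenhaus
theorem, Carter subgroups and the Glauberman correspondence. Besides the
Dade--Puig theorem, it dispenses with partial characters, vertices and
isomorphisms of character triples.

The idea is as follows. The induction does not require two triples to be
isomorphic, but only to have the same number $z$ of characters of $\pi$-defect
zero. Now the version of Theorem~A for a triple $T$ can be written as
\[
z(T)=l(T)-\sum_{P\ne1}z(T_P),
\]
where $l(T)$ counts certain classes of $\pi'$-elements and the $T_P$ are
smaller, local triples. By recursion, this formula shows that $z(T)$ is
determined by what happens on abelian $\pi'$-subgroups, and on those the
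Okuyama--Wajima argument suffices. So Theorem~A for smaller triples provides
its own substitute for the Dade--Puig theorem.

\medskip

The same method yields the second theorem of \cite{NS}. We state it with $\pi$
and $\pi'$ in the roles they have in Theorem~A. The terms are defined in
Section~5.

\begin{thmB}[Navarro--Sambale]
Let $G$ be as in Theorem~A, and let $R\le G$ be a nilpotent $\pi$-subgroup. The
following sets have the same size:
\begin{enumerate}[\upshape(i)]
\item the irreducible $\pi'$-partial characters of $G$ having a vertex of which
$R$ is a Carter subgroup;
\item the irreducible $\pi'$-partial characters of $\norm GR$ with vertex $R$;
\item the irreducible characters of $\norm GR/R$ of $\pi$-defect zero.
\end{enumerate}
\end{thmB}

What is new here is the simultaneous induction in Theorem~\ref{main}. The
ingredients are known. Working above a character of a normal subgroup, and
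using Carter subgroups to factor out a normal $\pi$-subgroup, are taken from
\cite{IN} and \cite{NS}. Lemma~\ref{good} is Gallagher's count of good classes
\cite{G}, restricted to $\pi'$-elements. Lemma~\ref{ow} is a counting form of
the Okuyama--Wajima argument, which Wolf \cite{W} extended beyond $p$-groups
(see also \cite[Theorem~8.6]{N}). We prove both lemmas, along the known lines,
so that the whole argument is visible. Maltempo and Vallejo \cite{MV} recently
used these two tools to construct equivariant McKay bijections. Solving the
weight equation for its defect zero term is in the spirit of Kn\"orr and
Robinson \cite{KR}.

\medskip

Section~2 recalls the textbook results that we quote, and Section~3 contains
four lemmas on triples. Theorem~A is proved in Section~4, and Theorem~B in
Section~5.

\section{Review of coprime action and Carter subgroups}

We call the groups in Theorem~A \textbf{$\pi$-solvable}. They are the finite
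groups whose composition factors are $\pi'$-groups or have prime order. Their
subgroups and quotients are again $\pi$-solvable, and their $\pi$-subgroups are
solvable.

\begin{lem}\label{sz}
Let $G$ be $\pi$-solvable, let $N\nor G$, and write $\bar G=G/N$.
\begin{enumerate}[\upshape(a)]
\item Assume that $N$ is a $\pi'$-group. Every $\pi$-subgroup of $\bar G$ is
the image of a $\pi$-subgroup $Q$ of $G$, unique up to $N$-conjugacy. The map
$\norm GQ\to\norm{\bar G}{\bar Q}$ is onto, with kernel $\cent NQ$.
\item Assume that $N$ is a $\pi$-group. Every $\pi'$-subgroup of $\bar G$ is
the isomorphic image of a $\pi'$-subgroup of $G$. Every $\pi'$-element of
$\bar G$ is the image of a $\pi'$-element $x$ of $G$, unique up to
$N$-conjugacy. The map $\cent Gx\to\cent{\bar G}{\bar x}$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
Apply the Schur--Zassenhaus theorem to the preimage of the given subgroup, or
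of $\langle\bar x\rangle$, and then use the Frattini argument.
\end{proof}

As usual, $\irr{G|\theta}$ is the set of irreducible characters of $G$ lying
over $\theta$, and $G_\theta$ is the stabilizer of $\theta$.

\begin{thm}[Glauberman]\label{gl}
Whenever a solvable group $Q$ acts on a group $L$ of coprime order, there is a
bijection $\tau\mapsto\tau^{(Q)}$ from the $Q$-invariant members of $\irr L$
onto $\irr{\cent LQ}$, such that $\tau$ lies over $\tau^{(Q)}$ and the
following hold.
\begin{enumerate}[\upshape(a)]
\item The bijection commutes with the automorphisms of $L\rtimes Q$ that
stabilize $Q$.
\item If $R\nor Q$, then $\tau^{(Q)}=(\tau^{(R)})^{(Q/R)}$.
\item If $N\nor L$ and $\theta\in\irr N$ are $Q$-invariant, then $\tau$ lies
over $\theta$ if and only if $\tau^{(Q)}$ lies over $\theta^{(Q)}$.
\end{enumerate}
\end{thm}

\begin{proof}
We refer to \cite[Theorems~13.1 and 13.29]{I1}. Part (a) comes from the
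uniqueness assertion in the first of these.
\end{proof}

A \textbf{Carter subgroup} is a self-normalizing nilpotent subgroup.

\begin{thm}[Carter]\label{carter}
A finite solvable group $S$ has exactly one conjugacy class of Carter
subgroups. If $P$ is one of them and $K\nor S$, then $PK/K$ is a Carter
subgroup of $S/K$. In particular, $PK=S$ if $S/K$ is nilpotent.
\end{thm}

\begin{proof}
This can be found in \cite[Section~9.5]{R}.
\end{proof}

\section{Preliminaries}

In this paper a \textbf{triple} $T=(G,N,\theta)$ consists of a $\pi$-solvable
group $G$, a normal $\pi'$-subgroup $N$, and a $G$-invariant $\theta\in\irr N$.
We always write $X=G/N$, and call $X$ the \textbf{quotient} of $T$. Note that
$g\in G$ is a $\pi'$-element if and only if $gN$ is. Let $e_\theta\in\CC N$ be
the central idempotent of $\theta$, and let $Z(T)$ be the space of those
central elements of $\CC Ge_\theta$ which are linear combinations of
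$\pi'$-elements of $G$. We set
\begin{align*}
l(T)&=\dim Z(T),\\
z(T)&=|\{\chi\in\irr{G|\theta}:\chi\text{ has $\pi$-defect zero}\}|,\\
k_T(A)&=|\irr{U|\theta}|\qquad\text{for }A=U/N\le X.
\end{align*}

Given a $\pi$-subgroup $P$ of $X$, choose a $\pi$-subgroup $Q$ of $G$ with
image $P$, and put
\[
T_P=\bigl(\norm GQ/Q,\ \cent NQ,\ \theta^{(Q)}\bigr).
\]
Here and below, a $\pi'$-subgroup of $\norm GQ$ is identified with its image
modulo $Q$. By Theorem~\ref{gl}(a) this is a triple. By Lemma~\ref{sz}(a) its
quotient is naturally $\norm XP/P$, and another choice of $Q$ only conjugates
it by an element of $N$. Observe that $T_1=T$.

A \textbf{weight of $T$} is a nilpotent weight $(Q,\gamma)$ of $G$ such that
$\gamma$ lies over $\theta^{(Q)}$. The number of $G$-classes of weights of $T$
is
\begin{equation}\label{w}
w(T)=\sum_P z(T_P),
\end{equation}
where $P$ runs over the nilpotent $\pi$-subgroups of $X$ up to conjugacy.
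Theorem~A says that $l(T)=w(T)$ when $N=1$.

\begin{lem}\label{zero}
If $\oh\pi X>1$, then $z(T)=0$.
\end{lem}

\begin{proof}
Let $M/N=\oh\pi X$. Suppose that $\chi\in\irr{G|\theta}$ has $\pi$-defect zero,
and let $\psi\in\irr M$ lie under $\chi$. Then $\psi_N=e\theta$, where
$e^2\le|M:N|$ by Frobenius reciprocity. Since $\chi(1)/\psi(1)$ divides $|G:M|$
\cite[Corollary~11.29]{I1}, the $\pi$-number $|M:N|$ divides
$\psi(1)=e\theta(1)$, and hence divides $e$. Therefore $M=N$.
\end{proof}

We call a $\pi'$-element $x\in X$ \textbf{good} for $T$ if
$k_T(\langle x,y\rangle)=|\langle x,y\rangle|$ for all $\pi'$-elements
$y\in\cent Xx$.

\begin{lem}[Gallagher]\label{good}
The number of conjugacy classes of good $\pi'$-elements of $X$ is $l(T)$.
\end{lem}

\begin{proof}
As $E=\CC Ne_\theta$ is a full matrix algebra, each $g\in G$ induces an inner
automorphism of $E$. So for $x=gN$ there is a unit $u_x$ of $\CC Ge_\theta$
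which lies in $Eg$ and centralizes $E$. Then $\CC Ge_\theta=\bigoplus_xEu_x$,
the centralizer of $E$ in this algebra is $\bigoplus_x\CC u_x$, and
$u_xu_y\in\CC^\times u_{xy}$. Conjugation by the $u_y$ defines an action of $X$
on this centralizer, which permutes the lines $\CC u_x$ as $X$ permutes its
elements by conjugation. The fixed points form the center of $\CC Ge_\theta$.
Thus $l(T)$ is the number of classes of $\pi'$-elements $x$ such that $u_x$
commutes with $u_y$ for all $y\in\cent Xx$.

It is enough to test $\pi'$-elements $y$, because $x$ and the $\pi$-part of $y$
generate a cyclic group, on which the $u$'s commute. Finally, let
$A=\langle x,y\rangle$. The first paragraph, applied to the preimage of $A$ in
$G$, shows that $k_T(A)$ is the dimension of the center of
$\bigoplus_{a\in A}\CC u_a$. This equals $|A|$ if and only if $u_x$ and $u_y$
commute.
\end{proof}

\begin{lem}\label{cliff}
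Let $N\le L\nor G$, where $L$ is a $\pi'$-group. Let $\AC$ be a set of
representatives of the $G$-orbits on $\irr{L|\theta}$, and write
$T(\tau)=(G_\tau,L,\tau)$. Then
\[
l(T)=\sum_{\tau\in\AC}l(T(\tau))\qquad\text{and}\qquad
w(T)=\sum_{\tau\in\AC}w(T(\tau)).
\]
The second equality comes from a bijection on classes of weights, induced by
$(Q,\delta)\mapsto(Q,\delta^{\norm GQ/Q})$.
\end{lem}

\begin{proof}
The idempotent $e_\theta$ is the sum of the orthogonal idempotents $e_\tau$
with $\tau\in\irr{L|\theta}$, and $e_\tau ge_\tau=0$ for $g\notin G_\tau$.
Also, the set of $\pi'$-elements of $G$ is a union of cosets of $L$. Hence
$a\mapsto(ae_\tau)_{\tau\in\AC}$ maps $Z(T)$ into
$\bigoplus_{\tau\in\AC}Z(T(\tau))$. It has the inverse
$(b_\tau)\mapsto\sum_\tau\sum_tt^{-1}b_\tau t$, where $t$ runs over a right
transversal of $G_\tau$ in $G$. This proves the first equality.

Now fix a nilpotent $\pi$-subgroup $Q$ of $G$. By Theorem~\ref{gl}, the map
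$\tau\mapsto\tau^{(Q)}$ is an $\norm GQ$-equivariant bijection from the
$Q$-invariant members of $\irr{L|\theta}$ onto $\irr{\cent LQ|\theta^{(Q)}}$.
In particular, the stabilizer of $\tau^{(Q)}$ in $\norm GQ$ is
$\norm{G_\tau}Q$. Induction does not change the ratio of the group order to the
character degree. So the Clifford correspondence in $\norm GQ/Q$ matches the
weights $(Q,\gamma)$ of $T$ with the $\norm GQ$-orbits of pairs $(\tau,\delta)$
such that $\tau\in\irr{L|\theta}$ and $(Q,\delta)$ is a weight of $T(\tau)$.
Letting $Q$ vary, we see that the classes of weights of $T$ correspond to the
$G$-orbits of all such $(\tau,Q,\delta)$. Sorting these orbits by $\tau$
finishes the proof.
\end{proof}

\begin{lem}[Okuyama--Wajima]\label{ow}
If $P$ is a $\pi$-subgroup of $X$ and $A$ is an abelian $\pi'$-subgroup of
$\norm XP$, then $k_T(A)=k_{T_P}(AP/P)$.
\end{lem}

\begin{proof}
Let $Q$ be as in the definition of $T_P$, and let $V$ be the preimage of $A$ in
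$\norm GQ$. Then $V$ is a $\pi'$-group, $V\cap N=\cent NQ$ and $NV/N=A$. We
prove that
\[
|\irr{NV|\theta}|=|\irr{V|\theta^{(Q)}}|
\]
by induction on $|Q|$, the case $Q=1$ being trivial. Suppose that $1<R<Q$ with
$R\nor QV$, and let $D=\cent NR$. We apply the inductive hypothesis to $R$ in
$T$, and then to $Q/R$ in $(\norm GR/R,D,\theta^{(R)})$. With
Theorem~\ref{gl}(b), this gives
\[
|\irr{NV|\theta}|=|\irr{DV|\theta^{(R)}}|=|\irr{V|\theta^{(Q)}}|.
\]

We may therefore assume that $Q$ is minimal normal in $QV$. Being solvable, $Q$
is elementary abelian. Let $W=\cent VQ$. The abelian group $V/W$ acts
faithfully and irreducibly on $Q$, so it is cyclic by Schur's lemma. The
$\pi'$-group $M=NW$ is normalized by $QV$, and $\cent MQ=W=M\cap V$. By
Theorem~\ref{gl}, $\tau\mapsto\tau^{(Q)}$ is a $V$-equivariant bijection from
the $Q$-invariant members of $\irr{M|\theta}$ onto $\irr{W|\theta^{(Q)}}$.

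In particular, some $\tau_0\in\irr{M|\theta}$ is $Q$-invariant. Every member of
$\irr{M|\theta}$ is a constituent of $((\tau_0)_N)^M=\sum_\lambda\lambda\tau_0$,
where $\lambda$ runs over the linear characters of the abelian group $M/N$. As
$Q$ centralizes $M/N$, all members of $\irr{M|\theta}$ are $Q$-invariant.

Finally, $NV/M\cong V/W$ is cyclic. By the Clifford correspondence and
\cite[Corollaries~11.22 and 6.17]{I1}, each $\tau\in\irr{M|\theta}$ satisfies
\[
|\irr{NV|\tau}|=|V_\tau:W|=|\irr{V|\tau^{(Q)}}|.
\]
Now sum over representatives of the $V$-orbits.
\end{proof}

\section{Proofs}

We say that triples $T$ and $T^*$, with quotients $X$ and $X^*$, are
\textbf{similar} if there is an isomorphism $^*\colon X\to X^*$ such that
$k_T(A)=k_{T^*}(A^*)$ for every abelian $\pi'$-subgroup $A$ of $X$.

\begin{lem}\label{sim}
If $T$ and $T^*$ are similar, then $l(T)=l(T^*)$, and $T_P$ is similar to
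$T^*_{P^*}$ for every $\pi$-subgroup $P$ of $X$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{good}. By Lemma~\ref{sz}(b), every
abelian $\pi'$-subgroup of $\norm XP/P$ has the form $AP/P$ for some abelian
$\pi'$-subgroup $A$ of $\norm XP$. So the second claim follows from
Lemma~\ref{ow}.
\end{proof}

\begin{lem}\label{quot}
Let $K$ be a normal $\pi$-subgroup of $X$, so that $T_K$ has quotient $X/K$.
Let $\PC$ be the set of $\pi$-subgroups $P$ of $X$ which are Carter subgroups
of $PK$.
\begin{enumerate}[\upshape(a)]
\item We have $l(T)=l(T_K)$.
\item The map $P\mapsto PK/K$ induces a bijection from the $X$-classes in $\PC$
onto the classes of nilpotent $\pi$-subgroups of $X/K$.
\item If $P\in\PC$, then $T_P$ is similar to $(T_K)_{PK/K}$.
\item If $P\le X$ is a nilpotent $\pi$-subgroup not in $\PC$, then $z(T_P)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{sz}(b), $x\mapsto xK$ induces a bijection on classes of
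$\pi'$-elements, and the $\pi'$-elements of $\cent Xx$ map onto those of
$\cent{X/K}{xK}$. By Lemma~\ref{ow}, therefore, $x$ is good for $T$ if and only
if $xK$ is good for $T_K$. Apply Lemma~\ref{good}.

(b) Let $S/K$ be a nilpotent $\pi$-subgroup of $X/K$. By Theorem~\ref{carter},
the $P\in\PC$ with $PK=S$ are exactly the Carter subgroups of $S$, and these
form one $S$-class.

(c) Let $S=PK$. We have $\norm XS=S\norm XP$ by the Frattini argument, and
$S\cap\norm XP=P$. So the natural map $\norm XP/P\to\norm XS/S$ is an
isomorphism between the quotients of the two triples. An abelian
$\pi'$-subgroup of the first has the form $AP/P$, with $A\le\norm XP$ an
abelian $\pi'$-group, and its image is $AS/S$. Three applications of
Lemma~\ref{ow} give
\[
k_{T_P}(AP/P)=k_T(A)=k_{T_K}(AK/K)=k_{(T_K)_{S/K}}(AS/S).
\]

(d) Here $\norm{PK}P/P$ is a nontrivial normal $\pi$-subgroup of $\norm XP/P$.
Apply Lemma~\ref{zero} to $T_P$.
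\end{proof}

Taking $N=1$ in part (a) of the next result proves Theorem~A.

\begin{thm}\label{main}
Let $T$ be a triple. Then
\begin{enumerate}[\upshape(a)]
\item $l(T)=w(T)$, and
\item $z(T)=z(T^*)$ for every triple $T^*$ similar to $T$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove both parts together, by induction on $n=|X|$. If $n=1$, all the
numbers involved are $1$. Let $n>1$.

(a) If $L/N=\oh{\pi'}X>1$, then the quotients of the triples $T(\tau)$ in
Lemma~\ref{cliff} have order less than $n$, and we are done by that lemma and
induction. Otherwise $K=\oh\pi X>1$. The quotients of $T_K$ and of the triples
in Lemma~\ref{quot}(c) have order at most $|X:K|<n$, so both (a) and (b) hold
for them. Letting $P$ run over $\PC$ up to conjugacy, we obtain from \eqref{w}
and Lemma~\ref{quot} that
\[
w(T)=\sum_Pz(T_P)=\sum_Pz\bigl((T_K)_{PK/K}\bigr)=w(T_K)=l(T_K)=l(T).
\]

(b) Part (a) is now known for all triples with quotient of order $n$, and in
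particular for $T$ and $T^*$. By \eqref{w},
\[
z(T)=l(T)-\sum_{P\ne1}z(T_P)\qquad\text{and}\qquad
z(T^*)=l(T^*)-\sum_{P\ne1}z(T^*_{P^*}),
\]
where $P$ runs over the nontrivial nilpotent $\pi$-subgroups of $X$ up to
conjugacy. Since $|\norm XP:P|<n$, the right-hand sides agree term by term, by
Lemma~\ref{sim} and induction.
\end{proof}

\section{The refinement by vertices}

The \textbf{$\pi'$-partial characters} of a $\pi$-solvable group $G$ are the
restrictions of its characters to the set of $\pi'$-elements. Those which are
not sums of two others are called \textbf{irreducible}, and they form the set
$\ip G$. If $\varphi\in\ip G$ is induced from a member of $\ip U$ of
$\pi'$-degree, where $U\le G$, then the Hall $\pi$-subgroups of $U$ are called
\textbf{vertices} of $\varphi$. We use only the following basic facts.

\begin{thm}\label{partial}
Let $G$ be $\pi$-solvable.
\begin{enumerate}[\upshape(a)]
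\item The vertices of any $\varphi\in\ip G$ form exactly one conjugacy class.
\item Let $L$ be a normal $\pi'$-subgroup of $G$. Each $\varphi\in\ip G$ lies
over exactly one $G$-orbit in $\irr L$. For $\tau\in\irr L$, induction is a
bijection $\ip{G_\tau|\tau}\to\ip{G|\tau}$.
\item If $H$ is a normal $\pi$-subgroup of $G$, then inflation is a bijection
$\ip{G/H}\to\ip G$.
\item Every triple $(G,N,\theta)$ is isomorphic, in the sense of
\cite[Definition~11.23]{I1}, to a triple $(G^*,N^*,\theta^*)$ with $N^*$
central in $G^*$. There is then a bijection
$\ip{G|\theta}\to\ip{G^*|\theta^*}$ under which the images of the vertices in
$G/N\cong G^*/N^*$ correspond.
\end{enumerate}
\end{thm}

\begin{proof}
All of this is in \cite{I2}. Part (a) is Theorem~5.17, part (b) is
Corollary~5.7 with Theorem~5.11, and part (c) is Theorem~3.10. For (d), see
Lemmas~3.11, 6.21 and 6.32.
\end{proof}

It is immediate from the definition that in (b) a vertex of $\mu$ is a vertex
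of $\mu^G$, and that in (c) the full preimage of a vertex is a vertex of the
inflation.

Let $T=(G,N,\theta)$ be a triple. We say that $\varphi\in\ip{G|\theta}$
\textbf{belongs to} $P\le X$ if $P$ is a Carter subgroup of the image in $X$ of
a vertex of $\varphi$. By Theorems~\ref{partial}(a) and \ref{carter}, the
subgroups to which $\varphi$ belongs form one conjugacy class. Let $v(T,P)$ be
the number of $\varphi$ that belong to $P$.

\begin{thm}\label{vert}
We have $v(T,P)=z(T_P)$ for every nilpotent $\pi$-subgroup $P$ of $X$.
\end{thm}

\begin{proof}
By Lemma~\ref{sz}(a), the theorem says that $\ip{G|\theta}$ is in bijection
with the classes of weights $(R,\gamma)$ of $T$, in such a way that $R$ is a
Carter subgroup of a vertex of the corresponding partial character. We use
induction on $|X|$, the case $X=1$ being clear. If $L/N=\oh{\pi'}X>1$, then
such bijections exist for the triples $T(\tau)$. They combine to give one for
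$T$, by Theorem~\ref{partial}(b) and Lemma~\ref{cliff}.

So let $K=\oh\pi X>1$. Isomorphic triples are similar. By Lemma~\ref{sim} and
Theorem~\ref{main}(b), passing to the triple of Theorem~\ref{partial}(d)
preserves the numbers $z(T_P)$, as well as the numbers $v(T,P)$. We may thus
assume that $N$ is central. Then the preimage of $K$ in $G$ is $N\times H$ for
a normal $\pi$-subgroup $H$ of $G$, and $T_K=(G/H,N,\theta)$.

Each $\varphi\in\ip{G|\theta}$ is the inflation of a unique
$\bar\varphi\in\ip{G/H|\theta}$, and its vertices contain $H$. Hence, if
$\varphi$ belongs to $P$, then $P$ lies in the set $\PC$ of Lemma~\ref{quot},
and $\bar\varphi$ belongs to $PK/K$ by Theorem~\ref{carter}. For $P\notin\PC$
we get $v(T,P)=0=z(T_P)$, by Lemma~\ref{quot}(d). For $P\in\PC$ we get
\[
v(T,P)=v(T_K,PK/K)=z\bigl((T_K)_{PK/K}\bigr)=z(T_P).
\]
The first equality holds by Lemma~\ref{quot}(b), the second by induction, and
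the third by Lemma~\ref{quot}(c) and Theorem~\ref{main}(b).
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~\ref{vert} with $N=1$ shows that the sets (i) and (iii) have the same
size. Now apply this with $\norm GR$ in place of $G$. The set (iii) does not
change. The set (i) becomes (ii), because the only subgroup of $\norm GR$ in
which $R$ is self-normalizing is $R$ itself.
\end{proof}

\end{document}
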